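\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\operatorname{top}}

\title{Hierarchical Color Counting in Linear Space and Beyond Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In hierarchical color counting (HCC), each of $n$ points on a line is labeled with a vertex of a DAG of categories. A query asks how many categories are reachable from the labels in an interval. When the DAG is a tree, Afshani, Killmann and Larsen reduce HCC to weighted range counting on $O(n\log n)$ planar points, and their data structures store all of these points.

We show that $O(n)$ space suffices for polylogarithmic query time, namely $O(\log^{6+\eps}n)$, on trees and more generally on all DAGs of constant treewidth. For treewidth $k\le\sqrt n$ we give a reduction to $O(kn\log(2n/k^2))$ planar points, and this number is tight. Hence the known bounds for trees extend unchanged to constant treewidth. Finally, a data structure with $S$ cells needs $\Omega(\log n/\log(2S/n))$ query time, so linear space is incompatible with the query time $O(\log n/\log\log n)$.
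\end{abstract}

\section{Introduction}
A range searching data structure stores a point set so that the points in a query region can be counted or listed. In \emph{colored} range counting~\cite{JL}, every point has a category and a query counts the different categories in the region. Afshani, Killmann and Larsen~\cite{AKL} arrange the categories in a hierarchy, so that a point also belongs to all super-categories of its own category. Their main data structure handles hierarchies that are trees. It expands the $n$ input points into $O(n\log n)$ weighted points in the plane. We show that this expansion need not be stored, and that the hierarchy need not be a tree.

\subsection{Problem Definitions and Motivations}
We study the one-dimensional problem of~\cite{AKL}. Two predecessor searches turn a query into an interval of ranks, so we state the problem in rank space.

\begin{problem}[hierarchical color counting (HCC)]
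The input is a DAG $\G$ with $O(n)$ vertices and edges, a weight $w(v)$ for each vertex, and a sequence $c_1,\dots,c_n$ of vertices, called colors. A query $[l,r]$ asks for the total weight $F(l,r)$ of the vertices reachable from at least one of $c_l,\dots,c_r$. Every vertex reaches itself. In the unweighted version all weights are one.
\end{problem}

A tree with edges directed towards the root allows only one immediate super-category per category. To allow several, we measure $\G$ by the treewidth of its underlying undirected graph. For example, the treewidth stays constant if we add to a taxonomy a constant number of extra categories and let arbitrary edges point to them.

We also use \emph{weighted 2D range counting}. Here the input is a set of weighted planar points, and a query $(x,y)$ asks for the \emph{dominance sum}, the total weight in $(-\infty,x]\times(-\infty,y]$.

\subsection{Previous and Other Related Results}
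Ordinary colored counting on a line reduces to planar range counting~\cite{GJS}, and there is a reduction in the other direction~\cite{LW}. For HCC on trees, the main theorem of~\cite{AKL} reduces the problem to weighted 2D range counting on $O(n\log n)$ points. Two trade-offs are stated there: $O(n\log^2n/\log\log n)$ space with $O(\log n/\log\log n)$ query time, and $O(n\log n)$ space with $O(\log^{2+\eps}n)$ query time.\footnote{The first uses a bound for weighted counting attributed to~\cite{JMS}. To our knowledge that paper treats unit weights only. We do not use the bound. Theorem~\ref{thm:tw} is a reduction, so it inherits any bound that holds for the planar problem.} For arbitrary DAGs, the same paper obtains $\tilde O(n^{3/2})$ space and logarithmic query time. It also derives an $\Omega(\log n/\log\log n)$ query lower bound for near-linear space from~\cite{Pat}. We know of no earlier solution with $o(n\log n)$ space and polylogarithmic query time, even for trees.

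We save space by function inversion~\cite{Hel,FN}. Aronov, Cardinal, Dallant and Iacono~\cite{ACDI} introduced its use for range searching in point sets that are computed rather than stored. Dinur, Golovnev, Yan and Zhu~\cite{DGYZ} extend inversion to reporting and weighted counting. Bibbens, Borevitz and McCauley~\cite{BBM} use it to query a truncated search tree. The bounds in~\cite{ACDI,DGYZ} suppress logarithmic factors, which are the quantities of interest here, so we prove the version that we need. Kuszmaul and Kuszmaul~\cite{KK} invert a function on $N$ elements in $O(T)$ time with $O(N\log N/T)$ bits when $T=O(\log N/\log\log N)$. We can afford only $o(N)$ bits, which is outside that range. Representing $O(n\log n)$ pairs implicitly in linear space has a precedent in range-LCP queries~\cite{Abe}.

\subsection{Our Results}
First, HCC can be solved with $O(n)$ space and $O(\log^{6+\eps}n)$ query time whenever $\G$ has constant treewidth (Theorem~\ref{thm:lin}). For trees, this removes all the logarithmic factors from the space bounds of~\cite{AKL}, at the price of a slower polylogarithmic query.

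Second, the reduction of~\cite{AKL} extends to every DAG (Theorem~\ref{thm:tw}). If the treewidth is at most $k$ and $\kappa=\min\{k,\lfloor\sqrt n\rfloor\}$, then HCC reduces to weighted 2D range counting on $O(\kappa n\log(2n/\kappa^2))$ points. For constant $k$ this is the $O(n\log n)$ previously known for trees, so both of the earlier trade-offs carry over without loss. For $k\ge\sqrt n$ it is $O(n^{3/2})$, and for $k\le n^{1/2-\delta}$ it is polynomially smaller. The number of points is tight for every $k$ (Theorem~\ref{thm:tight}).

The best one could hope for is linear space together with $O(\log n/\log\log n)$ query time. We prove that this is impossible, even for unweighted HCC on a caterpillar. With $S$ cells the query time is $\Omega(\log n/\log(2S/n))$ (Theorem~\ref{thm:lb}).

Two questions remain open. At linear space, our bounds leave a gap between $\log n$ and $\log^{6+\eps}n$. At query time $O(\log n/\log\log n)$, we enlarge the class of hierarchies but do not lower the space for trees.

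\section{Technical preliminaries}
We use a word RAM with $\Theta(\log n)$-bit words, and space is counted in words unless we say otherwise. Weights are $O(\log n)$-bit integers. The upper bounds only add and subtract weights, so they also hold for real weights with unit-cost addition and subtraction. All space and query bounds are worst case. Randomness is used only to choose hash functions during preprocessing, whose running time we do not optimize. Logarithms are binary, $\eps>0$ is an arbitrary constant, and $n$ is sufficiently large.

For a vertex $v$, let $X_v$ be the set of positions $i$ such that $c_i$ reaches $v$. For a fixed query, let $\chi(Y)$ be one if $Y$ meets $[l,r]$ and zero otherwise. Then
\[
F(l,r)=\sum_v w(v)\,\chi(X_v).
\]

A \emph{tree decomposition} of $\G$ is a tree whose nodes $t$ carry bags $B_t$ of vertices. The ends of every edge of $\G$ share a bag, and the bags containing any one vertex form a nonempty connected subtree. The width is the largest bag size minus one, and the treewidth is the least possible width. We take the tree to be rooted and binary, which can be arranged by duplicating bags. We write $\tp(v)$ for the highest node whose bag contains $v$.

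We use the standard \emph{separation property}. Let $tt'$ be an edge of the tree. If a path of $\G$ joins a vertex occurring on one side of $tt'$ to a vertex occurring on the other side, then it meets $B_t\cap B_{t'}$.

\begin{theorem}[Bodlaender and Hagerup~\cite{BH}]\label{thm:bh}
For constant $k$, a graph with $O(n)$ vertices and treewidth at most $k$ has a rooted binary tree decomposition with $O(n)$ nodes, depth $O(\log n)$ and width at most $3k+2$.
\end{theorem}

We also need the following static structures, over universes of size $n^{O(1)}$.
\begin{itemize}
\item A \emph{bit vector} of length $m$ supports rank and select in constant time with $O(m+\log n)$ bits, given one shared table of $o(n)$ words~\cite{Cla}.
\item A \emph{dictionary} for $m\ge1$ elements out of $U$ uses $O(m\log(2U/m)+\log n)$ bits. In constant time it tests membership, returns the rank of a member, and returns the member of a given rank~\cite{RRR}.
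\item With linear space, level ancestor queries take constant time~\cite{BF} and predecessor queries take $O(\log\log n)$ time~\cite{Wil}.
\end{itemize}

\section{Hierarchical Color Counting on Trees and Tree-Like DAGs}
We first give the linear-space data structure. We then show that no linear-space structure has sublogarithmic query time.

\subsection{A Data Structure}
\begin{theorem}\label{thm:lin}
Weighted HCC on a DAG of constant treewidth can be solved with $O(n)$ space and $O(\log^{6+\eps}n)$ query time. More generally, for $1\le s\le\log n$, it can be solved with $O(ns)$ space and $O(s^{-3}\log^{6+\eps}n)$ query time.
\end{theorem}

The proof has three steps. Lemma~\ref{lem:imp} expresses the answers as dominance sums over points that can be computed on demand. Lemma~\ref{lem:inv} lists the preimages of a function with very little storage. Lemma~\ref{lem:dom} uses it to compute dominance sums without storing the points.

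\begin{lemma}\label{lem:imp}
If $\G$ has constant treewidth, there is a sequence of $N=\Theta(n\log n)$ weighted points in $\{0,\dots,n+1\}^2$ with the following properties.
(i) For all $l\le r$, the dominance sum at $(l,r)$ equals $F(l,r)$.
(ii) A data structure of $O(n)$ words returns the point with a given index, and its weight, in $O(\log^\eps n)$ time.
\end{lemma}
\begin{proof}
Take the decomposition of Theorem~\ref{thm:bh}, and let $H=\Theta(\log n)$ bound its depth. Let $P_t$ be the set of positions $i$ such that $\tp(c_i)$ lies in the subtree of $t$. The sets $P_t$ at any one depth are disjoint.

A \emph{state} is a pair $\alpha=(t,A)$ with $A\subseteq B_t$, so there are $O(n)$ states. Put $Y_\alpha=\bigcup_{v\in A}X_v$. If $t$ has a parent $t'$, the \emph{parent} of $\alpha$ is $\alpha'=(t',A')$, where
\[
A'=\{u\in B_t\cap B_{t'}: u\text{ reaches a vertex of }A\}.
\]
If $t$ is the root, $\alpha$ has no parent and we interpret $Y_{\alpha'}$ as the empty set. The states form a forest, in which we count each state among its own ancestors. Put $Z_\alpha=Y_\alpha\setminus Y_{\alpha'}$.

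\begin{claim}\label{cl:state}
For every state $\alpha=(t,A)$ we have $Y_{\alpha'}\subseteq Y_\alpha$ and $Z_\alpha\subseteq P_t$.
\end{claim}
\begin{proof}
Both statements are trivial at the root. Elsewhere, the first follows from the transitivity of reachability. For the second, let $i\in Y_\alpha\setminus P_t$. Then $c_i$ occurs in a bag outside the subtree of $t$. By the separation property, a path from $c_i$ to $A$ contains some $u\in B_t\cap B_{t'}$. This vertex belongs to $A'$, so $i\in Y_{\alpha'}$.
\end{proof}

We now prove (i). Let $W_\alpha$ be the total weight of the vertices $v$ for which $\alpha$ is an ancestor of the state $(\tp(v),\{v\})$. Writing each $\chi(X_v)$ as a telescoping sum over these ancestors gives
\[
F(l,r)=\sum_\alpha W_\alpha\bigl(\chi(Y_\alpha)-\chi(Y_{\alpha'})\bigr).
\]
For $i\in Z_\alpha$, let $p$ be the largest element of $Y_\alpha$ below $i$, or $0$ if there is none. Let $q$ be the smallest element of $Y_{\alpha'}$ above $i$, or $n+1$ if there is none. The condition $p<l\le i\le r<q$ says that $i$ is the first element of $Y_\alpha$ in $[l,r]$ and that $Y_{\alpha'}$ misses $[l,r]$. Hence exactly one $i\in Z_\alpha$ satisfies it if $\chi(Y_\alpha)-\chi(Y_{\alpha'})=1$, and none does otherwise. (This generalizes the rectangles that~\cite{AKL} attaches to heavy paths.) The indicator of the condition is
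\[
\bigl([p+1\le l]-[i+1\le l]\bigr)\bigl([i\le r]-[q\le r]\bigr).
\]
We therefore create the points $(p+1,i)$ and $(i+1,q)$ with weight $W_\alpha$, and the points $(p+1,q)$ and $(i+1,i)$ with weight $-W_\alpha$.

By Claim~\ref{cl:state}, the node $t$ is an ancestor of $\tp(c_i)$. So a point is named by $i$, the depth of $t$, a constant-length bit mask for $A$, and one of four corners. There are $N=\Theta(nH)$ possible names. A name that denotes no point is given the point $(0,0)$ with weight zero. This proves (i).

For (ii), we store the decomposition with a level ancestor structure, the nodes $\tp(c_i)$, and the weight and parent of every state. The next claim is the ball inheritance technique of~\cite{Cha,CLP}.

\begin{claim}\label{cl:ball}
With $O(n)$ words, given $t$, we can convert between a position in $P_t$ and its rank in $P_t$, in either direction, in $O(\log^{\eps/2}n)$ time.
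\end{claim}
\begin{proof}
Let $b=\lceil\log^{\eps/2}n\rceil$, and consider each of the $O(1)$ powers $\Delta=b^j\le H$, $j\ge0$. For every node $t$ whose depth is a positive multiple of $\Delta$, let $t^*$ be its ancestor $\Delta$ levels higher. Store in a dictionary the ranks in $P_{t^*}$ of the elements of $P_t$.

A fixed $t^*$ has at most $2^\Delta$ such descendants, and their sets are disjoint subsets of $P_{t^*}$. By concavity,
\[
\sum_t|P_t|\log\frac{2|P_{t^*}|}{|P_t|}=O(\Delta\,|P_{t^*}|).
\]
Only $O(H/\Delta)$ depths are used. Each $\Delta$ therefore costs $O(nH)$ bits, plus $O(1)$ words per node.

At the root, ranks are positions. Following the base-$b$ digits of the depth of $t$, most significant first, leads from the root to $t$ in $O(b)$ stored jumps. Each jump converts ranks in either direction in constant time.
\end{proof}

For each state $\beta=(t,A)$, store a bit vector of length $|P_t|$ that marks $Z_\beta$. These take $O(n\log n)$ bits in total. Given $i\in P_t$, we can now test whether $i\in Z_\beta$ and find the nearest element of $Z_\beta$ on either side of $i$. We convert $i$ to its rank, query the bit vector, and convert back. Call this a \emph{local search}.

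It remains to find the nearest element of $Y_\alpha$ on a given side of $i$, where $\alpha=(t,A)$ and $i\in P_t$. Applied to $\alpha$ and to $\alpha'$, this yields $p$ and $q$. By Claim~\ref{cl:state}, $Y_\alpha$ is the union of the sets $Z_\beta$ over the ancestors $\beta$ of $\alpha$.

Let $\lambda=\lceil\log\log n\rceil$, and call a state a \emph{checkpoint} if the depth of its node is divisible by $\lambda$. For each position $i$, each checkpoint $\gamma$ whose node is an ancestor of $\tp(c_i)$, and each side, record the ancestor $\beta$ of $\gamma$ for which $Z_\beta$ contains the element of $Y_\gamma$ nearest to $i$ on that side, if there is one. A depth and a mask identify $\beta$, so a record has $O(\lambda)$ bits. This is $O(\log n)$ bits per position.

To search in $Y_\alpha$, climb to the first checkpoint. Perform a local search in each state on the way and in the recorded ancestor, and return the nearest element found. This takes $O(\lambda\log^{\eps/2}n)=O(\log^\eps n)$ time.
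\end{proof}

The next lemma uses Hellman's chains~\cite{Hel} in the rainbow form of Oechslin~\cite{Oec}. An explicit table matching chain ends to chain starts would cost $\Theta(\log N)$ bits per chain. We treat this matching as a computable permutation instead, and invert it with cycle shortcuts~\cite{Hel,MRRR}.

\begin{lemma}\label{lem:inv}
Let $2\le K,\ell\le\log^{O(1)}N$. Suppose that $f:\{0,\dots,N-1\}\to\{0,\dots,N-1\}$ can be evaluated in time $\tau\ge1$ and that every value has at most $K$ preimages. With $O(N(\log\log N)^2/\ell)$ additional bits, we can list $f^{-1}(c)$ for any $c$ in $O(K\ell^2\tau\log N\log\log N)$ time.
\end{lemma}
\begin{proof}
Choose a prime $p\in[N,2N]$ and extend $f$ to $\Z_p$ by $f(z)=z$ for $z\ge N$. We first describe one \emph{table}.

Independently draw $h_1,\dots,h_{\ell+1}:\Z_p\to\{0,\dots,K-1\}$ from a universal family~\cite{CW}, so that two distinct elements collide with probability at most $1/K$. Also draw independent, uniformly random affine maps $\phi_0,\dots,\phi_\ell:\Z_p^2\to\Z_p$. Each $\phi_j$ sends any two distinct inputs to independent uniform values.

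Put $g_j(z)=(f(z),h_j(z))$ and $m=\lfloor p/(10\ell)\rfloor$. For each \emph{start} $a\in\{0,\dots,m-1\}$, define a \emph{chain} by
\[
z^a_1=\phi_0(a,0),\qquad z^a_{j+1}=\phi_j(g_j(z^a_j))\quad(1\le j\le\ell).
\]
Its \emph{end} is $z^a_{\ell+1}$. We \emph{keep} a chain if no other chain has the same end. The table \emph{covers} $z$ if $z=z^a_j$ for a kept chain $a$ and some $j\le\ell$.

\begin{claim}\label{cl:cover}
Every fixed $z$ is covered with probability at least $1/40$.
\end{claim}
\begin{proof}
Say that two chains $a\ne b$ \emph{meet} at step $e\le\ell+1$ if $e$ is the first index with $g_e(z^a_e)=g_e(z^b_e)$. Chains with the same end meet at some step.

Fix $\phi_0,\dots,\phi_{e-2}$ and $h_1,\dots,h_{e-1}$ so that the two chains have not met before step $e$. Then $(z^a_e,z^b_e)$ is uniform in $\Z_p^2$. Given any value of $z^a_e$, they meet at step $e$ with probability at most $1/p+(K-1)/(Kp)\le2/p$. It follows that, for all $j\le\ell$ and all $e$,
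\[
\Pr[z^a_j=z\text{ and }a,b\text{ meet at step }e]\le 2/p^2.
\]
Indeed, if $e>j$, the event $z_j^a=z$ has probability $1/p$ and is determined by the functions just fixed. If $e=j$, we use the bound given $z^a_e=z$. If $e<j$, the meeting does not depend on $\phi_{j-1}$, which makes $z^a_j$ uniform.

Put $\mu=m\ell/p\in[1/20,1/10]$. Let $E_{a,j}$ be the event that $a$ is kept and $z^a_j=z$. Summing over $b$ and $e$ gives $\Pr[E_{a,j}]\ge(1-4\mu)/p$. For $a\ne b$, the events $E_{a,j}$ and $E_{b,j}$ are disjoint, because both chains would have the same end. For $j<j'$ and any $a,b$, the independence of $\phi_{j'-1}$ gives $\Pr[E_{a,j}\cap E_{b,j'}]\le1/p^2$. By Bonferroni's inequality, $z$ is covered with probability at least $\mu(1-4\mu)-\mu^2/2\ge1/40$.
\end{proof}

Store the hash functions, a dictionary of the kept starts, and a dictionary of their ends. This takes $O(m\log\ell)$ bits. The map $\pi$ from the rank of a kept start to the rank of its end is a permutation. We evaluate it in $O(\ell\tau)$ time by running the chain.

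Let $L=\lceil\log N\rceil$. Cut every cycle of $\pi$ of length at least $L$ into arcs of length between $L$ and $2L$. Mark the first element of each arc in a bit vector, and store with it the previous mark on its cycle. This takes $O(m)$ bits. To find $\pi^{-1}(y)$, iterate $\pi$ from $y$ until we return to $y$ or stand on a mark. In the second case, jump to the previous mark and iterate until the next element is $y$. Thus we can recover the start of a kept chain from its end in $O(\ell\tau\log N)$ time.

To search the table for preimages of $c$, try every $j\le\ell$ and every $u<K$. Regard $\phi_j(c,u)$ as element $j+1$ of a chain and run the chain to its end. If this is a stored end, recover its start $a$, compute $z^a_j$, and report it if $f(z^a_j)=c$. A covered preimage $z=z^a_j$ is found when $u=h_j(z)$. The search takes $O(K\ell^2\tau\log N)$ time.

Finally, build $O(\log\log N)$ independent tables. By Claim~\ref{cl:cover}, the expected number of elements covered by none of them is at most $p/(\ell\log N)$. Fix hash functions that achieve this bound, and store the pairs $(f(z),z)$ of the uncovered elements in a sorted list of $O(N/\ell)$ bits. A query searches this list and all the tables, and removes duplicates by sorting. The stated bounds follow.
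\end{proof}

\begin{lemma}\label{lem:dom}
Suppose that each of $N$ weighted planar points, with $O(\log N)$-bit integer coordinates, can be computed from its index in time $\tau\ge1$. For $1\le\rho\le\log N$, an additional $O(N/\rho)$ words suffice to compute any dominance sum in $O(\tau\rho^3\log^3N\,(\log\log N)^6)$ time.
\end{lemma}
\begin{proof}
Break ties in each coordinate by index. Put $K=\lceil\rho\log N\rceil$ and $\ell=\lceil\rho(\log\log N)^2\rceil$. For each level $j=0,\dots,\lfloor\log(N/K)\rfloor$, cut the $x$-order into \emph{columns} of $2^jK$ consecutive points. Cut the $y$-order of each column into \emph{cells} of $K$ consecutive points. The last column and the last cell of a level may be smaller.

Store a predecessor structure on the first $x$-coordinates of the level-$0$ columns. For each column, store a predecessor structure on the first $y$-coordinates of its cells. For each cell, store the total weight of the earlier cells of its column.

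Let $f_j$ map the index of a point to the number of its cell at level $j$. To evaluate $f_j$, we compute the point and find its level-$0$ column, which determines its level-$j$ column. One more predecessor search gives the cell. This takes $O(\tau+\log\log N)$ time. Apply Lemma~\ref{lem:inv} to every $f_j$. Each level then uses $O(N/K)$ words and $O(N/\rho)$ further bits, so the total is $O(N/\rho)$ words.

Given $(x,y)$, find the last level-$0$ column whose first point has $x$-coordinate at most $x$. If there is none, the answer is zero. This column is a single cell, so we list it and test its points directly. The level-$0$ columns before it satisfy the $x$-constraint entirely, and their union splits into at most one column per level. In each of these columns, find the last cell whose first point has $y$-coordinate at most $y$, if any. Add the stored sum, list the cell, and add the weights of its points that satisfy the $y$-constraint. We list $O(\log N)$ cells in all, and Lemma~\ref{lem:inv} gives the time bound.
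\end{proof}

Theorem~\ref{thm:lin} follows by applying Lemma~\ref{lem:dom}, with $\rho=(\log n)/s$, to the points of Lemma~\ref{lem:imp}, with $\eps/2$ in place of $\eps$.

\subsection{A Lower Bound}
A \emph{generalized caterpillar} is a binary tree consisting of a path, the spine, with paths called legs attached to it. We work in the cell probe model with $O(\log n)$-bit cells.

\begin{theorem}\label{thm:lb}
Any deterministic data structure for unweighted HCC on generalized caterpillars that uses $S\ge n$ cells has worst-case query time $Q=\Omega(\log n/\log(2S/n))$.
\end{theorem}

The proof combines P\u{a}tra\c{s}cu's parallel queries through a butterfly network~\cite{Pat} with cell sampling~\cite{PTW,Lar}. We encode a planar point by two points on the line as in~\cite{LW}, and a weight by a depth in a leg as in~\cite{AKL}. The bound $\Omega(\log n/\log\log n)$ improves because the answers to a batch of queries add up to a linear form in the input, and we can bound the rank of these forms.

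\begin{proof}
We may assume $S\le n^2$, since otherwise the claim is only $Q=\Omega(1)$. Let $D=\lfloor\frac13\log n\rfloor$, and identify $D$-bit strings with integers. A \emph{switch} is a pair $\sigma=(a,b)$ of bit strings with $|a|+|b|=D-1$. There are $M=D2^{D-1}$ switches. Put $x_\sigma=a10^{|b|}$ and $y_\sigma=b10^{|a|}$.

The graph $\G$ has a spine of $M$ vertices. Each spine vertex has a leg of $2^D$ vertices, one leg per switch, and all edges point towards one end of the spine. The graph has $O(n)$ vertices.

A \emph{window} encodes a value $\omega_\sigma\in\{1,\dots,2^D\}$ for each switch. It has points at coordinates $-x_\sigma$ and $y_\sigma$, both colored with the $\omega_\sigma$-th vertex of leg $\sigma$, counted from the spine. It also has a point at $0$, colored with the spine vertex farthest from the root. The coordinates do not depend on the values, so we may fix an order among ties and translate queries to rank space in advance. For $0\le x,y<2^D$, the query $[-x,y]$ returns
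\[
\Phi(x,y)=M+\sum_\sigma\omega_\sigma\,[x\ge x_\sigma\text{ or }y\ge y_\sigma].
\]

\begin{claim}\label{cl:four}
Let $\sigma=(a,b)$, and let $x,x',y,y'$ have the prefixes $a0,a1,b0,b1$, respectively. Then
\[
\Phi(x,y')+\Phi(x',y)-\Phi(x,y)-\Phi(x',y')=\omega_\sigma.
\]
\end{claim}
\begin{proof}
A switch $\sigma'=(a',b')$ contributes $\omega_{\sigma'}$ to the left side if $x<x_{\sigma'}\le x'$ and $y<y_{\sigma'}\le y'$, and zero otherwise. The switch $\sigma$ satisfies both conditions. The first condition implies that $x_{\sigma'}$ begins with $a$ and has a one after that prefix, so $a$ is a prefix of $a'$. Likewise, the second implies that $b$ is a prefix of $b'$. The total lengths are equal, so $\sigma'=\sigma$.
\end{proof}

A \emph{setting} $\theta$ assigns a bit to every switch. It defines $2^D$ queries as follows. For each $D$-bit string $x$, start a token at the pair consisting of $x$ and the empty string. A token at $(ae,b)$, where $e$ is a bit, passes through the switch $\sigma=(a,b)$ and moves to $(a,be')$, where $e'=e\oplus\theta_\sigma$. After $D$ moves its first string is empty and its second string is some $y$. We then ask the query $[-x,y]$.

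Each round of moves is a bijection, so exactly two tokens pass through each switch. Changing $\theta_\sigma$ from $0$ to $1$ exchanges their destinations and affects no other token. It replaces two pairs $(x,y),(x',y')$ as in Claim~\ref{cl:four} by $(x,y'),(x',y)$. Hence the sum of the answers grows by exactly $\omega_\sigma$.

The full input consists of $\lfloor n/(2M+1)\rfloor$ disjoint windows over the same graph, padded to $n$ points. The windows have $m=\Theta(n)$ switches in total, with $m\le n$. An input is a vector $\omega\in\{1,\dots,2^D\}^m$. A setting $\theta\in\{0,1\}^m$ defines $q=2m/D$ queries, and the sum $\Sigma(\theta)$ of their answers satisfies
\begin{equation}\label{eq:lin}
\Sigma(\theta)=\Sigma(0)+\langle\theta,\omega\rangle.
\end{equation}

Let $z=\lfloor\gamma m\rfloor$ for a small constant $\gamma>0$. Suppose for a contradiction that
\begin{equation}\label{eq:ass}
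qQ\le z/2\qquad\text{and}\qquad qQ\log(2S/z)\le m/2.
\end{equation}
Fix an input. A set of cells \emph{resolves} a setting if it contains every cell probed by the queries of that setting. A uniformly random set of $z$ cells resolves a given setting with probability at least $(z/(2S))^{qQ}\ge2^{-m/2}$. So some set of $z$ cells resolves at least $2^{m/2}$ settings. Choose such a set, and call its addresses and contents the \emph{record} of the input. A record has $O(\gamma m\log n)$ bits.

By simulating the queries, the record determines which settings are resolved, and the value $\Sigma(\theta)$ for each of them. By \eqref{eq:lin}, it therefore determines $\langle\theta-\theta',\omega\rangle$ for all resolved $\theta,\theta'$. A $d$-dimensional affine subspace of $\mathbb{R}^m$ projects injectively onto some $d$ coordinates, so it contains at most $2^d$ settings and at most $2^{Dd}$ inputs. The vectors $\theta-\theta'$ thus span a space of dimension at least $m/2$. It follows that the inputs with a given record lie in an affine subspace of dimension at most $m/2$, and there are at most $2^{Dm/2}$ of them.

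There must then be at least $2^{Dm/2}$ different records, which is impossible for small enough $\gamma$. So \eqref{eq:ass} fails. Since $q=2m/D$ and $z=\Theta(n)$, this gives $Q=\Omega(D/\log(2S/n))$.
\end{proof}

\begin{corollary}
For HCC on trees, linear space requires $\Omega(\log n)$ query time, and $O(\log n/\log\log n)$ query time requires $n\log^{\Omega(1)}n$ space.
\end{corollary}

\section{General Hierarchical Color Counting Queries}
We now drop the assumption that the treewidth is constant. Throughout this section, $k\ge1$ is an integer and $\kappa=\min\{k,\lfloor\sqrt n\rfloor\}$.

\subsection{A Reduction to Range Counting}
\begin{theorem}\label{thm:tw}
Weighted HCC on a DAG of treewidth at most $k$ reduces to weighted 2D range counting on $O(\kappa n\log(2n/\kappa^2))$ points. Each HCC query becomes one dominance query.
\end{theorem}
\begin{proof}
Call $(i,j)$ a \emph{link} if $i<j$ are consecutive elements of some $X_v$. As in ordinary colored counting~\cite{GJS}, $\chi(X_v)$ is the number of elements of $X_v$ in $[l,r]$ minus the number of consecutive pairs of $X_v$ in $[l,r]$.

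Give the point $(i,i)$ the total weight of the vertices reachable from $c_i$. Give each link $(i,j)$ the negated total weight of the vertices $v$ for which $i$ and $j$ are consecutive in $X_v$. Then $F(l,r)$ is the total weight in $[l,\infty)\times(-\infty,r]$, which is a dominance sum after reflecting one axis. It remains to count the links.

Assign each link $(i,j)$ to the dyadic interval that has $i$ in its left half and $j$ in its right half.

\begin{claim}\label{cl:links}
A dyadic interval $I$ of length $m$ is assigned $O(\min\{m^2,km,n\})$ links.
\end{claim}
\begin{proof}
Let $L(v)$ be the last element of $X_v$ in the left half of $I$, and $R(v)$ the first element of $X_v$ in the right half. The links assigned to $I$ are the pairs $(L(v),R(v))$ in which both entries exist. This gives the bounds $m^2$ and $O(n)$. For the bound $O(km)$ we may assume $m>k$.

Call the colors of the positions in $I$ \emph{terminals}. Take a binary tree decomposition of width at most $k$, and put a token on $\tp(u)$ for each terminal $u$. Process the nodes bottom-up. If a node holds more than $k$ tokens, mark it and discard them. Otherwise pass them to its parent. At most $m/(k+1)$ nodes are marked. Then also mark the lowest common ancestors of all pairs of marked nodes, which at most doubles their number.

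Removing the marked nodes leaves $O(m/k)$ components. Each component $C$ contains $\tp(u)$ for at most $k$ terminals $u$. It also has at most two marked neighbors, one above and one below, since the lowest common ancestor of two marked neighbors below would lie in $C$. Let $V_C$ consist of these terminals and the bags of these neighbors. Then $|V_C|\le3k+2$.

The marked bags contain $O(m)$ vertices, which account for $O(m)$ links. Any other vertex $v$ occurs only in the bags of one component $C$. Every path from a terminal to $v$ meets $V_C$: either the terminal is itself in $V_C$, or the separation property applies to an edge leaving $C$.

Apply this to a path from the color of $i=L(v)$ to $v$. It contains some $u\in V_C$ with $i\in X_u\subseteq X_v$, and therefore $L(v)=L(u)$. Similarly, $R(v)=R(u')$ for some $u'\in V_C$. So $C$ accounts for at most $(3k+2)^2$ links, and all components together account for $O(km)$.
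\end{proof}

Since $\min\{m^2,n\}\le m\sqrt n$, we may replace $k$ by $\kappa$ in Claim~\ref{cl:links}. There are $O(n/m)$ dyadic intervals of length $m$, so this length contributes $O(\min\{nm,\kappa n,n^2/m\})$ links. The lengths $m\le\kappa$ and the lengths $m\ge n/\kappa$ give geometric series with sum $O(\kappa n)$. Each of the $O(\log(2n/\kappa^2))$ remaining lengths gives $O(\kappa n)$.
\end{proof}

Weighted 2D range counting on $N$ points can be solved with $O(N)$ space and $O(\log^{2+\eps}N)$ query time~\cite{Cha}. The standard range tree of degree $\log^\eps N$, with all prefix counts and prefix sums stored, uses $O(N\log^{1+\eps}N)$ space and has query time $O(\log N/\log\log N)$.

\begin{corollary}\label{cor:tw}
Weighted HCC on a DAG of treewidth at most $k$ can be solved with $O(\kappa n\log(2n/\kappa^2))$ space and $O(\log^{2+\eps}n)$ query time, or with $O(\kappa n\log^{2+\eps}n)$ space and $O(\log n/\log\log n)$ query time.
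\end{corollary}

The DAGs in the orthogonal vectors reduction of~\cite{AKL} have polylogarithmic treewidth, because deleting their $\log^{O(1)}n$ coordinate vertices leaves no edges. For polylogarithmic treewidth, Corollary~\ref{cor:tw} gives $\tilde O(n)$ space. Under the orthogonal vectors conjecture, building such a structure still takes $n^{2-o(1)}$ time. The gap between space and preprocessing time noted in~\cite{AKL} is thus almost a factor of $n$ on this class.

\subsection{Tightness of the Reduction}
\begin{theorem}\label{thm:tight}
For every $k$ there is an unweighted HCC instance of treewidth at most $k$ with the following property. Any weighted point set whose total weight in $[l,\infty)\times(-\infty,r]$ equals $F(l,r)$, for all $1\le l\le r\le n$, has $\Omega(\kappa n\log(2n/\kappa^2))$ points.
\end{theorem}
\begin{proof}
Let $a=\lceil\kappa/2\rceil$ and $h=\lfloor\log(n/(2a^2))\rfloor\ge0$. Take $a$ copies of the complete binary tree of height $h$, with edges directed towards the roots. Write $u^1,\dots,u^a$ for the copies of a node $u$. For every $u$ and all $p<q$, add a sink with incoming edges from $u^p$ and $u^q$. The graph has size $O(a^22^h)=O(n)$. Use one bag for the copies of each node and of its parent, and attach a bag of size three for each sink. This gives a decomposition of width at most $2a-1\le k$.

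Divide the positions into $\lfloor n/a\rfloor$ blocks of length $a$, and color any leftover positions arbitrarily. Position $p$ of block $b$ receives copy $p$ of the leaf whose path from the root spells the lowest $h$ bits of $b$, least significant first. Then the copies of a node $u$ at depth $j$ are reached from the blocks in one residue class modulo $2^j$.

For $j\le h$ and $p\le q$, position $q$ of block $b$ and position $p$ of block $b+2^j$ therefore form a link. The witness is $u^p$ if $p=q$, and the sink of $u^p$ and $u^q$ otherwise. These links are distinct. Since $2^j\le n/(2a)$, their number is
\[
\sum_{j=0}^h\bigl(\lfloor n/a\rfloor-2^j\bigr)\binom{a+1}{2}=\Omega(an(h+1))=\Omega(\kappa n\log(2n/\kappa^2)).
\]
This is $\Omega(n\log n)$ for every $\kappa$, so we may ignore the at most $n$ links between adjacent positions. For every other link $(i,j)$, the formula for $F$ in the proof of Theorem~\ref{thm:tw} gives
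\[
F(i,j)-F(i+1,j)-F(i,j-1)+F(i+1,j-1)<0.
\]
The left side is the weight that the point set places in $[i,i+1)\times(j-1,j]$. Each of these disjoint squares must therefore contain a point.
\end{proof}

For $k=1$ the instance is a tree. So the $n\log n$ points of~\cite{AKL} cannot be avoided by a better reduction of this form, even though Theorem~\ref{thm:lin} avoids storing them.

\end{document}
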